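\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\dem}{\noindent\textbf{Proof :} }
\newcommand{\QED}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Non-uniqueness in an inverse problem for Schr\"odinger equations under the geometric control condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a time-independent potential in the Schr\"odinger evolution equation from one Neumann measurement, when the initial state is real and bounded away from zero. The classical uniqueness theorems require a convexity hypothesis. We show that this hypothesis can neither be dropped nor be replaced by the geometric control condition. In every smooth bounded planar domain with a circular hole, we construct a nonzero real potential and an experiment with positive initial state whose measurement on the boundary of the hole coincides, for all times, with that of the zero potential. The potential and the solutions have any prescribed finite regularity. In some of these domains every ray meets the observed boundary, so that the equation is exactly observable in arbitrarily short time.
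\end{abstract}

\section{Introduction}

\textsc{Bukhgeim} and \textsc{Klibanov} \cite{BK} discovered that a single experiment can determine a coefficient of an evolution equation. Their method needs an initial state which does not vanish and a Carleman estimate. The latter imposes a convexity condition on the geometry. For waves, this condition can be expressed through a foliation by strictly convex surfaces \cite{SU}.

For the Schr\"odinger equation, \textsc{Baudouin} and \textsc{Puel} \cite{BP} obtained uniqueness and Lipschitz stability when the observed part of the boundary contains all the points where a pseudoconvex weight increases outwards. The pseudoconvexity was relaxed in \cite{MOR}. \textsc{Baudouin} and \textsc{Mercado} \cite{BM} treated a main coefficient which jumps, with a suitable sign, across a strongly convex interface.

Several results suggest that convexity could be an artefact of the method. By a theorem of \textsc{Lebeau} \cite{L}, the geometric control condition of \cite{BLR} suffices for exact observability. Observability in turn gives stability for the potential up to a compact remainder, an argument used for waves in \cite{PY}, so that only uniqueness is missing. Moreover, uniqueness holds from an arbitrary piece of the boundary if the potential is known near the whole boundary \cite{BC}, and also for sources of the separated form $R(t)f(x)$ \cite{IY}.

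In the opposite direction, unique continuation can fail without pseudoconvexity \cite{AB}, and \textsc{Liao}, \textsc{L\"u} and \textsc{Zhang} \cite{LLZ} recently produced an invisible wave under the geometric control condition. In these examples the potential depends on time and is built together with the solution. This freedom is absent from the inverse problem, where both equations have stationary coefficients and do enjoy unique continuation. To our knowledge, it has remained open whether the uniqueness theorem for the Schr\"odinger equation needs any geometric hypothesis. We prove that it does, and that geometric control is not enough.

\subsection{Statement of the problem and main results}

Let $B$ be the unit disc of $\RR^2$ and let $\cO\supset\overline B$ be a bounded domain with smooth boundary. We set $\Om=\cO\setminus\overline B$ and $\Gamma_0=\partial B$, and we write $y'=\partial y/\partial t$. Let $y[q]$ be the solution of
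\begin{equation}\label{eq}
\left\{\begin{array}{ll}
iy'+\Delta y+qy=0&\text{in }\Om\times(0,\infty),\\
y=h&\text{on }\partial\Om\times(0,\infty),\\
y(\cdot,0)=y_0&\text{in }\Om,
\end{array}\right.
\end{equation}
where $q$ does not depend on time. Apart from the geometry, the hypotheses of \cite{BP,BM} are that $y_0$ is real and bounded away from zero, and that one of the two solutions lies in $H^1(0,T;L^\infty(\Om))$. We keep them and ask the following question.

\medskip
\noindent\textbf{Uniqueness :} Does the equality of $\partial_\nu y[q_1]$ and $\partial_\nu y[q_2]$ on $\Gamma_0\times(0,T)$ force $q_1=q_2$, at least when $\Gamma_0$ controls $\Om$ geometrically?

\begin{Thm}\label{main}
Let $\Om$ be as above, $\ell\ge2$ and $\varepsilon>0$. There exist real-valued functions $q,y_0\in C^\ell(\overline\Om)$ and Dirichlet data $h$ such that
$$0<\|q\|_{C^\ell(\overline\Om)}\le\varepsilon,\qquad y_0\ge\tfrac12\ \text{ in }\overline\Om,\qquad y[0],\,y[q]\in C^\ell(\overline\Om\times[0,\infty)),$$
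and
$$\frac{\partial y[q]}{\partial\nu}=\frac{\partial y[0]}{\partial\nu}\quad\text{on }\Gamma_0\times(0,\infty).$$
\end{Thm}

\begin{Thm}\label{gcc}
One can choose $\cO$, with analytic boundary, so that every generalized ray in $\overline\Om$ meets $\Gamma_0$ transversally within a fixed time.
\end{Thm}

For such a domain and every $T>0$, the theorem of \cite{L} gives
$$\|u(\cdot,0)\|_{H^1_0(\Om)}\le C_T\|\partial_\nu u\|_{L^2(\Gamma_0\times(0,T))}$$
for all solutions of $iu'+\Delta u=0$ vanishing on $\partial\Om$. Hence \emph{neither geometric control nor exact observability implies uniqueness in the inverse problem, even with an infinite observation time}. The same conclusion holds for the linear source problem of \cite{BP,BM}, since $y[q]-y[0]$ is generated by the source $-q\,y[0]$. By contrast, \cite{BP} shows that the same experiment observed on $\partial\cO$ does separate $q$ from $0$. The data $y_0$ and $h$ are part of the construction, and we make no claim about prescribed data such as $h=0$.

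The idea is the following. The potential is the sum of a radial part, vanishing to a finite order on $\Gamma_0$, and of layers which oscillate in the angular variable and accumulate at $\Gamma_0$. The radial part reflects a small but invertible fraction of any wave sent from $\Gamma_0$. Thus a sufficiently smooth discrepancy between the two measurements can be erased by adjusting $h$. The discrepancy which the radial part itself produces from the state $1$ is not smooth enough. We cancel its leading term with the mean value of the product of the layers and of matching oscillations in $y_0$, in the spirit of Nash's corrugations \cite{N}. The oscillations travel along tangent lines, which move away from $\Gamma_0$.

These waves come back after reflection on $\partial\cO$. Since the speed of propagation is infinite, they do so an unboundedly large number of times in every time interval. We cancel their effect on $\Gamma_0$ with incoming waves, and moment conditions on the layers ensure that the repeated cancellations do not amplify them.

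We use complex scaling up to the boundary, as in \cite{SZ}. Inverting a difference of Dirichlet-to-Neumann maps is also the basic step in the study of transmission eigenvalues, see \cite{V}.

Section~2 contains the stationary estimates and Section~3 the proofs of the two theorems. A lemma on Airy functions is proved in the Appendix.

\section{Estimates at complex energy}

We use polar coordinates $(r,\theta)$ and set $x=r-1$ and $e_n=e^{in\theta}$. The Fourier coefficients of $u$ are denoted by $u_n$, and $\|\cdot\|$ is the $L^2$ norm. Fix $D\in(0,\frac1{10})$ with $\{x\le5D\}\subset\cO$. Four parameters are chosen in this order: a large integer $A$, a small $d\in(0,D/4)$, a large integer $j_0$ and a large $\gamma$. We set
$$p=A^3,\quad N=p+A^2,\quad m_j=2^{Aj},\quad \cC=\{0<x<2d\},\quad \Pi=\{\im z\ge\gamma\}.$$
For $z\in\Pi$ and $n\in\mathbb Z$ we write
$$z=k^2,\qquad \kappa=\im k>0,\qquad \la=|k|,\qquad K=\la+|n|.$$

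The constants in $\lesssim$ and $O(\cdot)$ may depend on $\Om,A,d,j_0$, but not on $\gamma,z,n,j$. The letters $C$ and $c$ denote \emph{absolute} constants. In exponents, terms of size $CA^2$ are therefore smaller than any fixed fraction of $p$. ``Holomorphic on $\Pi$'' means continuous on $\Pi$ and holomorphic in its interior.

\subsection{The potential and the initial oscillations}

Let $\chi\in C_c^\infty(\frac12,2)$ be real and such that the functions $\chi_j(x)=\chi(2^jx)$ satisfy $\sum_{j\in\mathbb Z}\chi_j^2=1$ for $x>0$. Let $\chi_*\in C_c^\infty(-1,1)$ satisfy $0\le\chi_*\le1$ and $\chi_*=1$ on $[-\frac12,\frac12]$. Let $\rho$ be the radial solution of $-\Delta\rho=x^Ne^{-x}$ with zero Cauchy data at $x=0$. It equals $x^{N+2}$ times an analytic function. For $x>0$ we define
\begin{align*}
V&=V_0+\sum_{j\ge j_0}W_j\cos m_j\theta,& V_0&=x^Ne^{-x}\chi_*(x/d),\qquad W_j=x^p\chi_j+c_j,\\
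b&=\sum_{j\ge j_0}b_j\cos m_j\theta,& b_j&=2m_j^2r^{-2}x^{-p}\rho\,\chi_j,
\end{align*}
and we extend $V$ and $b$ by zero to $\overline B$. The real functions $c_j\in C_c^\infty(d/2,d)$ are chosen so that
\begin{equation}\label{mom}
\int W_j\,e^{im_j\arccos(1/r)}(r^2-1)^{-l/2}\,r\,dr=0,\qquad l=1,2,3.
\end{equation}

To find $c_j$, note that the three moments of $x^p\chi_j$ are $O(m_j^{-\infty})$ by non-stationary phase. Take real $\psi_l\in C_c^\infty(d/2,d)$ dual to the weights $r(r^2-1)^{-l/2}$. For $t\in\mathbb C^3$, the moments of $2\re\big(e^{-im_j\arccos(1/r)}\sum t_l\psi_l\big)$ are $t+O(m_j^{-\infty})|t|$. So for large $j$ we can solve (\ref{mom}) with $c_j=O(m_j^{-\infty})$ in $C^\infty$.

The $C^s$ norms of the $j$-th terms of $V$ and $b$ are $O(m_j^{s-A^2})$ and $O(m_j^{s+2-A})$ respectively. Hence
$$V\in C^{A^2-1}(\RR^2),\qquad b\in C^{A-3}(\RR^2),\qquad |V|\lesssim x^p,$$
and both functions are supported in $\{0\le x\le d\}$. For $d$ small and $j_0$ large, $0<\|V\|_{C^\ell}\le\varepsilon$ and $|b|\le\frac12$. The potential of Theorem~\ref{main} will be $q=-V$.

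Let $R_V$ and $R_V^\infty$ be the Dirichlet resolvents $(-\Delta+V-z)^{-1}$ in $\Om$ and in $\{r>1\}$. Let $\cN f$ and $\cN^\infty f$ be the sequences of Fourier coefficients of $\partial_rR_Vf$ and $\partial_rR_V^\infty f$ on $\Gamma_0$. We measure sequences by
$$\|g\|_z=\sup_nK^{p/2}|g_n|.$$
Our aim is to solve $\cN(V\phi)=0$, where $\phi$ is the Laplace transform of a free wave with positive initial state.

\subsection{The observed boundary}

Let $O_n=H^{(1)}_n(kr)/H_n^{(1)}(k)$, $\langle O_n,f\rangle=\int_1^\infty O_nf_n\,r\,dr$ and $a_n=\int_1^\infty V_0O_n^2\,r\,dr$. Green's formula gives
\begin{equation}\label{born}
(\cN^\infty f)_n=\langle O_n,f\rangle-\langle O_n,VR_V^\infty f\rangle .
\end{equation}

\begin{Prop}\label{ext}
The following holds for $z\in\Pi$.
\begin{enumerate}
\item[(i)] $|a_n|\gtrsim K^{-N-1}$.
\item[(ii)] The function $\cP g=\sum_na_n^{-1}g_nO_ne_n$ satisfies
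\begin{gather*}
\|V\cP g\|\lesssim\la^{0.51p}\|g\|_z,\qquad \langle O_n,V\cP g\rangle=g_n+O(K^{-\infty})\|g\|_z,\\
\|\cN^\infty(V\cP g)-g\|_z\lesssim\la^{-1}\|g\|_z .
\end{gather*}
\item[(iii)] There is a holomorphic function $h_*(z)=O(\la^{-A})$ such that $\phi_*=-z^{-1}+R_0^\infty b-h_*O_0$ satisfies
$$\langle O_n,V\phi_*\rangle=O(K^{-\infty}),\qquad\|\cN^\infty(V\phi_*)\|_z\lesssim\la^{-0.6p}.$$
\end{enumerate}
\end{Prop}

Multiplication by $\sqrt r$ turns the $n$-th mode of $-\Delta-z$ into
$$P_n=-\partial_x^2+Q_n,\qquad Q_n=(n^2-\tfrac14)r^{-2}-z.$$
We set $o_n=\sqrt r\,O_n$ and $\mu_n=|n^2-z|^{1/2}+K^{2/3}$. The term $K^{2/3}$ in the next lemma comes from the concavity of $\Gamma_0$.

\begin{Lem}\label{ray}
Let $0\le\delta\le\pi/8$, and take norms on the ray $x=te^{i\delta}$, $t>0$. If $\varphi(t)$ is real, constant for $t\ge1$, and $|\varphi'|\le c\delta\mu_n$, then
\begin{equation}\label{agm}
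\im z\,\|e^\varphi v\|\lesssim\|e^\varphi P_nv\|,\qquad v\in H^2\cap H^1_0 .
\end{equation}
For $\varphi=c\delta\mu_n\min(t,1)$ we have
\begin{equation}\label{dec}
\|e^\varphi o_n\|\lesssim K^C,\qquad \delta\,\|e^\varphi o_n\|_{L^2(0,1)}\lesssim\mu_n^{-1/2}.
\end{equation}
On the real axis, if $|n|\ge8\la$ and $v\in H^2\cap H_0^1$ has $P_nv$ supported in $[0,1]$, then
\begin{equation}\label{ell}
\|e^{c|n|\min(x,1)}o_n\|\lesssim K^C,\qquad n^2\|v\|_{L^2(0,1)}\lesssim\|P_nv\|.
\end{equation}
\end{Lem}

\dem On the ray, $-\im r^{-2}$ is nonnegative, and it is at least $c\delta t$ for $t\le2$. Hence
$$-\im\int(P_nv)\bar v\,dt\ge c\delta\Big(\|v'\|^2+n^2\int_0^2t|v|^2\Big)+(\im z-1)\|v\|^2 .$$
If $e^{i\beta}(n^2-z)=|n^2-z|$, we also have
$$\re\int e^{i\beta}\chi_*(\tfrac t2)(P_nv)\bar v\ge|n^2-z|\,\|v\|_{L^2(0,1)}^2-C\Big(\|v'\|^2+\|v\|^2+n^2\int_0^2t|v|^2\Big).$$
Splitting at $t=|n|^{-2/3}$ gives $|n|^{4/3}\|v\|^2_{L^2(0,1)}\le C(\|v'\|^2+n^2\int_0^1t|v|^2)$. Moreover $\mu_n^2\le C(|n^2-z|+|n|^{4/3})$. So, with $M=i+c'\delta e^{i\beta}\chi_*(t/2)$ and $c'$ small,
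\begin{equation}\label{coer}
\re\int M(P_nv)\bar v\ge c\delta\big(\|v'\|^2+\mu_n^2\|v\|^2_{L^2(0,1)}\big)+\tfrac12\im z\,\|v\|^2 .
\end{equation}
Replacing $P_n$ by $e^\varphi P_ne^{-\varphi}$ changes the left side by at most $C\int\big(|\varphi'||v|(|v'|+|v|)+|\varphi'|^2|v|^2\big)$. This is absorbed if the constant in the statement is small, which proves (\ref{agm}).

To get (\ref{dec}), apply the conjugated inequality to $e^\varphi(o_n-\chi_*(\mu_nt))$, noting that $P_n\chi_*(\mu_nt)$ is $O(\mu_n^2)$ and supported in $t\le1/\mu_n$. Finally, if $\delta=0$ and $|n|\ge8\la$, then $\re Q_n\ge cn^2$ on $[0,2]$. With $M=i+\chi_*(t/2)$, inequality (\ref{coer}) then holds with $\delta$ replaced by $1$ and $\mu_n$ by $|n|$, and (\ref{ell}) follows in the same way.\QED

\noindent\textbf{Rotation of contours.} Let $g=x^se^{-x}g_1$, where $g_1(e^\tau)$ is bounded on $\RR$ with all its derivatives. Fix $G$ with $\widehat G\in C_c^\infty(\RR)$ and $\widehat G=1$ near $0$, and set
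$$g^\delta(x)=x^se^{-x}\int G\Big(\frac{\log x-\tau}\delta\Big)g_1(e^\tau)\frac{d\tau}\delta .$$
The function $G$ is entire, decays rapidly in horizontal strips, has integral $1$ and has vanishing higher moments. Therefore:
\begin{itemize}
\item $g^\delta$ is holomorphic and $O(|x^se^{-x}|)$ in the sector $0\le\arg x\le\delta$;
\item $g^\delta-g=O(\delta^\infty x^se^{-x})$ for $x>0$;
\item if $g=0$ on $(0,2\epsilon)$, then $g^\delta=O(\delta^\infty|x|^s)$ for $|x|\le\epsilon$ in the sector.
\end{itemize}
We apply this to $V_0$ and $W_j$ with $s=p-1$, and to $b_j$ with $s=0$. The constants are then summable in $j$, and we obtain $V^\delta$ and $b^\delta$. By variation of constants, the Dirichlet inverse $P_n^{-1}$ preserves holomorphic, exponentially decaying functions in the sector, and commutes with restriction to rays.

Put $\sigma=p^{-2}$. Taking $\delta=K^{-\sigma}$, replacing $g$ by $g^\delta$, rotating the contour and using (\ref{dec}), we obtain
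\begin{equation}\label{neg}
\int_0^\infty o_n\,g\,v\,dx=O(K^{-\infty})\qquad\text{if }g=0\text{ on }(0,K^{2\sigma}/\mu_n).
\end{equation}
Here $v$ is any holomorphic function of polynomial growth in the sector with $\|e^{-x/2}v\|\lesssim K^C$ on both edges. We may also take $v=P_{m_j}^{-1}(\sqrt r\,b_j)$, after replacing $b_j$ by $b_j^\delta$.

\medskip
\noindent\textbf{Proof of Proposition \ref{ext} :}
(i) By (\ref{neg}), $a_n=\int x^Ne^{-x}o_n^2\,dx+O(K^{-\infty})$, and this integral can be taken on the ray $\arg x=\pi/8$. It suffices to show that $\mu_n^{N+1}a_n$ cannot tend to $0$ along a sequence with $\la\to\infty$.

After extraction, $(n^2-z)/\mu_n^2\to q_0$ and $2n^2/\mu_n^3\to q_1$. Here $\im q_0\le0$, $q_1\ge0$ and $(q_0,q_1)\neq(0,0)$. By (\ref{dec}) and the equation, a subsequence of $o_n(y/\mu_n)$ converges on the ray to the decaying solution of
$$o''=(q_0-q_1y)\,o,\qquad o(0)=1,$$
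and $\mu_n^{N+1}a_n\to\int y^No^2dy$. If $q_1=0$, then $o$ is an exponential and the integral is not zero. If $q_1>0$, then $o$ is a multiple of $\cA(s+q_1^{1/3}y)$, where $\cA(s)=\mathrm{Ai}(e^{-i\pi/3}s)$ and $s=-q_0q_1^{-2/3}$. Since $\im s\ge0$, the integral is not zero by Lemma~\ref{airy} of the Appendix.

(ii) We have $|g_n/a_n|\lesssim K^{N+1-p/2}\|g\|_z$. Also $\|VO_n\|\lesssim K^C$ for all $n$, and $\|VO_n\|\lesssim K^{C-p}$ for $|n|\ge8\la$ by (\ref{ell}). Summation gives the first bound.

Let $K'=\la+|n'|$. The number $\langle O_n,VO_{n'}e_{n'}\rangle$ equals $a_n$ if $n=n'$. It equals $\frac12\int W_jo_no_{n'}$ if $|n-n'|=m_j$, and it vanishes otherwise. In the second case $m_j\le K+K'$ and $W_j=0$ for $x\le\frac12m_j^{-1/A}$. So (\ref{neg}), used with the larger index, bounds it by $O((K+K')^{-\infty})$. This gives the second bound.

In $\langle O_n,VR_V^\infty VO_{n'}e_{n'}\rangle$ we replace $V$ by $V^\delta$, now with $\delta=\la^{-\sigma}$. By (\ref{ell}) the error is $O(\la^{-\infty}(KK')^{C-p})$. By (\ref{agm}), the series $\sum_lR_0^\infty(-V^\delta R_0^\infty)^l$ converges on both edges of the sector, absolutely with respect to the Fourier modes. We can thus rotate it term by term. On the rotated ray $\|x^{p-1}e^{-x}o_n\|\lesssim K^{C-0.6p}$, because $\delta\mu_n\ge K^{2/3-\sigma}$. By (\ref{born}),
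$$\big(\cN^\infty(VO_{n'}e_{n'})\big)_n=a_n\delta_{nn'}+O\big((KK')^{C-0.6p}\big).$$
The third bound follows, since $p/2-0.6p$ and $N+1-p/2-0.6p$ are both less than $-0.09p$.

(iii) Write $R_0^\infty b=\sum u_j(r)\cos m_j\theta$ and
$$I=\langle O_0,V(-z^{-1}+R_0^\infty b)\rangle=\int O_0\Big(-\frac{V_0}z+\frac12\sum_jW_ju_j\Big)r\,dr .$$
We compare $u_j$ with $\tilde u_j=r^2b_j/m_j^2=2x^{-p}\rho\chi_j$. The function $\rho_1=\frac12\sum W_j\tilde u_j$ has bounded support and equals $\rho$ near $\Gamma_0$. Integration by parts gives $\int O_0\rho_1r\,dr=-z^{-1}\int O_0(\Delta\rho_1)\,r\,dr$. Since $V_0+\Delta\rho_1$ vanishes near $\Gamma_0$, (\ref{neg}) yields the main cancellation
$$I=\frac12\sum_j\int O_0W_j(u_j-\tilde u_j)\,r\,dr+O(\la^{-\infty}).$$
The terms with $2^{-j}\ge2\la^{2\sigma-1}$ contribute $O(\la^{-\infty})$ by (\ref{neg}), because $\mu_0\ge\la$. For the others $m_j\ge8\la$, and $u_j-\tilde u_j$ solves the equation of mode $m_j$ with right side $(\Delta+z)\tilde u_j=O(\la^22^{-j(N-p)})$. By (\ref{ell}) these terms are $O(\la^C2^{-j(N+2A)})$. Hence $I=O(\la^{C-N-2A})$. We set $h_*=I/a_0$. Then $h_*=O(\la^{-A})$ and $\langle O_0,V\phi_*\rangle=0$.

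For $n\ne0$, every frequency $m_j$ occurring in $\langle O_n,V\phi_*\rangle$ is at most $2|n|$. The terms containing some $W_j$ are $O(K^{-\infty})$ by (\ref{neg}). The only other term is $\frac12\int O_nV_0u_jr\,dr$ with $|n|=m_j$. We rotate it with $\delta=K^{-\sigma}$ and use (\ref{agm}) with $\varphi=-c\delta\mu_n\min(t,1)$. Since $\|e^\varphi\sqrt r\,b_j^\delta\|=O(K^{-\infty})$ and $\|e^{-\varphi}o_n\|\lesssim K^C$, this term is $O(K^{-\infty})$ too.

Finally, we rotate $\langle O_n,VR_V^\infty V\phi_*\rangle$ as in (ii), with $\delta=\la^{-\sigma}$. The weight $e^\varphi=(\min(t,1)+\la^{-0.6})^{1-p}$ is allowed in (\ref{agm}) for all modes, and $e^\varphi V^\delta$ is bounded and decays exponentially. This gives the bound
$$\la^C\|x^{p-1}e^{-x}e^{-\varphi}o_n\|+O(\la^{-\infty}K^{C-p})\lesssim K^{C-0.6p}\la^{-0.6p},$$
and (\ref{born}) finishes the proof.\QED

\subsection{The outer boundary}

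Let $\chi_D$ be a radial cutoff, equal to $1$ for $x\le4D$ and supported in $x<5D$. For $f$ supported in $\{0\le x\le d\}$, set $\cF f=[\Delta,\chi_D]R_V^\infty f$. Then
\begin{equation}\label{ret}
\cN f=\cN^\infty f+\cN\cF f,\qquad\|\cF f\|\lesssim\la^Ce^{-D\kappa/2}\|f\|.
\end{equation}
The identity holds because $\chi_DR_V^\infty f=R_V(f-\cF f)$. For the bound, use
$$-\im\Big(\bar k\int\big((-\Delta+V-z)v\big)\bar v\Big)=\kappa\int\big(|\nabla v|^2+(\la^2+V)|v|^2\big).$$
The resulting lower bound survives conjugation by $e^\varphi$ if $|\nabla\varphi|\le\kappa/4$. Moreover $\kappa\ge1/\la$, and the supports of $f$ and $\cF f$ are at distance at least $3D$.

We also have $(\cN f)_n=\frac1{2\pi}\int_\Om\Psi_nf$, where
$$\Psi_n=\chi_DO_ne_{-n}-R_V\big((V-[\Delta,\chi_D])O_ne_{-n}\big)$$
solves $(-\Delta+V-z)\Psi_n=0$. Lemma~\ref{ray} therefore gives
\begin{equation}\label{crude}
|(\cN f)_n|\lesssim K^C\|x^{-p}f\|,\qquad|(\cN f)_n|\lesssim K^{C-p}\|x^{-p}f\|\ \text{ if }|n|\ge8\la .
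\end{equation}

By (\ref{ret}), the returning wave only matters when $\kappa\lesssim\log\la$. We cancel it first in the boxes
$$\mathcal Q_\om=\{z\in\Pi:\ |\re k-\om|\le\om^{1/10},\ \kappa\le L\log\om\},\qquad\om\in\mathbb N,\quad L=600p/D.$$
Only large $\om$ occur, since $\gamma$ is large.

\begin{Prop}\label{box}
There are linear maps $X_\om(z)$, holomorphic in $z\in\mathcal Q_\om$, with the following property. If $F\in L^2(\Om)$ is supported in $x\ge D$, then $\phi=X_\om F$ solves $(\Delta+z)\phi=0$ in $\Om$, and for every $l$
$$\|\phi\|_{C^l(\overline\cC)}\lesssim\la^{l+C}\|F\|,\qquad\|\phi\|_{C^l(\overline\Om)}\lesssim\la^{l+C}e^{C_\Om\kappa}\|F\|,$$
\begin{equation}\label{err}
\|\cN(F-V\phi)\|_z\lesssim\la^{-0.595p}\|F\|.
\end{equation}
\end{Prop}

\dem We write $\Theta$ for quantities of the form $e^{C\sqrt d\,\kappa}$. We take $d$ so small that the finitely many of them which occur are at most $\om^{1/20}$. Note that $1+\kappa\lesssim\Theta$. Let $x_1=\om^{-3/5}$, $x_2=2d$ and
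\begin{gather*}
I_1=\{|n|\le\om\},\qquad I_2=\{\om<|n|\le\om+\om^{3/8}\},\\
I_3=\{\om+\om^{3/8}<|n|\le\om+2\om^{3/8}\},\qquad I=I_1\cup I_2\cup I_3 .
\end{gather*}
Let $V^\om$ be obtained from $V$ by deleting the layers with $2^{-j}<2x_1$. Thus $V^\om=V_0$ for $x\le x_1$.

\medskip\noindent\emph{Step 1: radial solutions.}
Let $n\in I$ and $\xi_n=(z-n^2/r^2)^{1/2}$. On $[x_1,1]$ we have $\re\xi_n\ge c\om\sqrt x$ and $|\im\xi_n|\le C\kappa/\sqrt x$. Let $E_n^\pm$ solve $P_nE_n^\pm=0$, with $E_n^\pm=(\om/\xi_n)^{1/2}$ and $\partial_xE_n^\pm=\pm i\xi_nE_n^\pm$ at $x_2$. Their Wronskian is $2i\om$, and
\begin{equation}\label{wkb}
E_n^\pm=(\om/\xi_n)^{1/2}\exp\Big(\pm i\int_{x_2}^x\xi_n\Big)+O(\om^{-1}\Theta x^{-C})\quad\text{on }[x_1,3d].
\end{equation}
Indeed, the leading terms solve the equation with $Q_n$ changed by $O(x^{-2})$. The Volterra equation for the error has a kernel whose integral is $O(\om^{-1}\Theta x_1^{-3/2})=o(1)$. Farther out, the usual energy estimate gives $|E^\pm_n|\lesssim e^{C_\Om\kappa}$.

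If $v=\alpha^-E_n^-+\alpha^+E_n^+$, then at $x_2$
\begin{equation}\label{flux}
\im(\bar v\,\partial_xv)=\om(|\alpha^+|^2-|\alpha^-|^2)+O(\Theta)(|\alpha^+|^2+|\alpha^-|^2).
\end{equation}
For $v=\sqrt rJ_n(kr)$ the left side equals $-\im z\int_0^{1+x_2}|v|^2dr<0$. So for $n\in I_2\cup I_3$ a multiple of this solution has the form
$$Z_n=E_n^-+s_nE_n^+,\qquad|s_n|\le1+O(\Theta/\om).$$
For $n\in I_1$ we set $Z_n=E_n^-$ and $s_n=0$.

Let $\tilde Z_n$ solve $(P_n+V_0)\tilde Z_n=0$ with the same Cauchy data as $Z_n$ at $x=0$. We claim that
\begin{equation}\label{thin}
Z_n=O(\om^C),\qquad\tilde Z_n-Z_n=O(\om^{C-0.6N})\qquad\text{in }C^1[0,x_1].
\end{equation}
Let $x_t=0$ if $n\in I_1$. Otherwise let $x_t$ be the first point of $[0,x_1]$ where $\re Q_n\le0$. On $[x_t,x_1]$ the function $\re Q_n$ is monotone and at most $C\om^{1.1}$. Gronwall's lemma for $|\partial_xv|^2+(\om^{1.2}-\re Q_n)|v|^2$ then bounds the propagators on this interval by $O(\om^C)$, in both directions.

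If $x_t>0$, then $|Z_n|^2$ is convex for $0<r<1+x_t$ and vanishes at $r=0$, so it increases there. The quotient $u=\tilde Z_n/Z_n$ satisfies $\partial_xu=Z_n^{-2}\int_0^xV_0Z_n^2u$. Hence $u-1=O(\om^{-0.6N})$ in $C^1[0,x_t]$. These facts give (\ref{thin}).

\medskip\noindent\emph{Step 2: coupling of the modes.}
For $n,n'\in I$ and signs $\epsilon,\epsilon'$, let $M^{\epsilon\epsilon'}_{nn'}=\int_{x_1}^{x_2}(V^\om)_{n-n'}E_n^\epsilon E_{n'}^{\epsilon'}dx$. We claim that, in the operator norm of $\ell^2(I)$,
\begin{equation}\label{mat}
M^{++},M^{--}=O(\Theta/\om),\qquad M^{\pm\mp}=\Lambda+S^\pm+O(\Theta/\om).
\end{equation}
Here $\Lambda$ is diagonal, with entries $\int_{x_1}^{x_2}V_0\,\om/\xi_n$ whose real parts are at least $\frac13\int V_0$. The matrices $S^\pm$ vanish outside $I_1\times I_1$, and their norms are at most $\frac16\int V_0$.

Each layer contributes two weighted shifts, so it suffices to bound the entries summably in $j$. The layers with $m_j>\om^{1/4}$ contribute $O(\Theta m_j^{-A^2/2})$, which is negligible. For $V_0$ and the other layers we insert (\ref{wkb}). If $\epsilon=\epsilon'$, one integration by parts gives the claim. If $\epsilon\neq\epsilon'$, then $V_0$ gives $\Lambda$.

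It remains to consider $\epsilon\ne\epsilon'$ and $|n-n'|=m_j\le\om^{1/4}$. With $t=n/k$, on the support of $W_j$,
$$\int_{x_2}^x(\xi_n-\xi_{n'})=(n'-n)\Big(\arccos\frac tr-\arccos\frac t{1+x_2}\Big)+O(m_j^2x^{-C}/\om).$$
Since $\im t=O(\kappa/\om)$, the imaginary part of this phase tends to zero. Up to $O(\Theta\om^{-1}m_j^{-1})$, the entry is thus a factor of modulus at most $1$ times
$$T_j^\pm(t)=\int W_j\,e^{\pm im_j\arccos(t/r)}(r^2-t^2)^{-1/2}\,r\,dr .$$
We always have $|T_j^\pm(t)|\le C\int|W_j|x^{-1/2}$. This gives the bound on $S^\pm$ when $j_0$ is large. If $n$ or $n'$ is not in $I_1$, then $t$ lies within $O(\om^{-5/8})$ of $1$ or $-1$. By (\ref{mom}), $T_j^\pm$ and its first derivative vanish at both points. Hence $T_j^\pm(t)=O(m_j^{-1}\om^{-5/4})$, and (\ref{mat}) is proved.

\medskip\noindent\emph{Step 3: an energy estimate.}
We look for $\beta=(\beta_n)_{n\in I_1\cup I_2}$ and for $w\in H^2\cap H_0^1(\cO)$, defined also in the hole, such that
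\begin{equation}\label{sys}
\begin{gathered}
\phi=\om r^{-1/2}\sum\beta_nZ_ne_n,\qquad(-\Delta+V^\om-z)w=F-V^\om\phi\ \text{ in }\cO,\\
w_n|_{r=1}=0\quad\text{for }n\in I_1\cup I_2 .
\end{gathered}
\end{equation}
Eliminating $w$ leaves a finite square linear system for $\beta$, holomorphic in $z$. We shall prove that every solution satisfies $|\beta|\lesssim\Theta\|F\|$. This gives unique solvability and holomorphy, defines $X_\om F=\phi$, and yields the stated bounds on $\phi$.

Let $v_n=\sqrt r\,w_n$. For $n\in I_1\cup I_2$ we have $w_n=0$ in $B$, because $z$ is not real. So $v_n=\om\beta_n(\tilde Z_n-Z_n)$ on $[0,x_1]$. For $n\in I_3$, $v_n$ is a multiple of $\tilde Z_n$ there. For $x\ge x_1$, variation of constants gives $v_n=\alpha_n^-(x)E_n^-+\alpha_n^+(x)E_n^+$, with
\begin{equation}\label{var}
\partial_x\alpha_n^\pm=\pm\frac1{2i\om}E_n^\mp\sqrt r\,\big(V^\om(\phi+w)\big)_n\qquad(x<D).
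\end{equation}
By (\ref{thin}), $\alpha_n^\pm(x_1)=O(\om^{-2})\beta_n$ on $I_1\cup I_2$, and $\alpha_n^+(x_1)=(s_n+O(\om^{-2}))\alpha_n^-(x_1)$ on $I_3$.

Let $\alpha^\pm\in\ell^2(I)$ be the values at $x_2$, let $s=\mathrm{diag}(s_n)$, and let $\mathsf w=\|x^{p/2}w\|_{L^2(\cC)}$. We integrate (\ref{var}) and use (\ref{mat}). Up to errors of norm $O\big(\om^{-1}\Theta(|\beta|+|\alpha^-|+\mathsf w)\big)$, we find
$$\alpha^-=\tfrac i2(\Lambda+S^+)\beta\ \text{ and }\ \alpha^+=-s\alpha^-\ \text{ on }I_1\cup I_2,\qquad\alpha^+=s\alpha^-\ \text{ on }I_3 .$$
Therefore
\begin{equation}\label{gain}
|\beta|\lesssim|\alpha^-|+\om^{-1}\Theta\,\mathsf w,\qquad|\alpha^+|\le|\alpha^-|+O(\Theta/\om)(|\alpha^-|+\mathsf w).
\end{equation}
The second inequality says that the returning wave is almost not amplified.

Let $w^\perp$ be the sum of the modes of $w$ outside $I$, and let
$$\mathsf e^2=\|w\|^2_{L^2(\cO\cap\{x>x_2\})}+\|w^\perp\|^2_{L^2(\{x<x_2\})}.$$
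Averaging the Wronskian of $v_n$ and $E_n^+$ over $(x_2,3d)$ against a smooth bump gives $|\alpha^-|\lesssim\Theta\mathsf e$. By (\ref{thin}), (\ref{var}) and (\ref{gain}), the modes in $I$ contribute $O(\Theta(|\alpha^-|+\mathsf w/\om))$ to $\mathsf w$. Hence $|\alpha^\pm|+|\beta|+\mathsf w\lesssim\Theta\mathsf e$.

Green's formula, applied to $w$ in $\{x>x_2\}$ and to $w^\perp$ in $\{x<x_2\}$, gives
$$\im z\;\mathsf e^2=2\pi\sum_{n\in I}\im(\bar v_n\partial_xv_n)(x_2)+\im\int V^\om(\phi+w)\overline{w^\perp}-\im\int F\bar w .$$
The sum is bounded above by $O(\Theta\mathsf e^2)$, by (\ref{flux}) and (\ref{gain}). The next term is $O(\Theta\mathsf e^2)$, because only layers with $m_j\ge\om^{3/8}$ couple $\phi$ to $w^\perp$. Thus
$$\im z\;\mathsf e^2\lesssim\Theta\mathsf e^2+\|F\|\,\mathsf e .$$
If $\kappa\le1$, then $\Theta\lesssim1$ and $\im z\ge\gamma$. If $\kappa\ge1$, then $\im z\ge\om$ and $\Theta\le\om^{1/20}$. In both cases the first term on the right is absorbed for $\gamma$ large. So $\mathsf e\lesssim\|F\|$ and $|\beta|\lesssim\Theta\|F\|$.

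\medskip\noindent\emph{Step 4: proof of (\ref{err}).}
For $K\ge\la^{1.2}$, (\ref{crude}) gives directly $K^{p/2}|(\cN(F-V\phi))_n|\lesssim\la^{C-0.6p}\|F\|$. For $K\le\la^{1.2}$ we integrate against $\Psi_n$ the identity
$$F-V\phi=(-\Delta+V-z)w-(V-V^\om)(\phi+w).$$

The first term on the right produces only the Cauchy data of $w$ on $\Gamma_0$. Their modes in $I_1\cup I_2$ vanish. For any other mode $n'$, on $\{x\le\frac14\om^{-5/8}\}$ we have
$$\partial_x^2|v_{n'}|^2\ge2\re Q_{n'}|v_{n'}|^2\ge c\,n'^2\om^{-5/8}|v_{n'}|^2 .$$
This gives a decay factor $\exp(-c|n'|\om^{-15/16})$ near $\Gamma_0$. Since $\|w\|\lesssim\la^C\|F\|$, these Cauchy data are $O(\la^{-\infty})\|F\|$.

In the second term we integrate by parts $l=A^2-1$ times in $\theta$. Elliptic regularity gives $\|\Psi_n\|_{H^l(\cC)}\lesssim K^{l+C}$ and $\|\phi+w\|_{H^l(\cC)}\lesssim\la^{l+C}\|F\|$. The term is therefore bounded by a constant times
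$$K^{CA^2}\|F\|\sum_{2^{-j}<2x_1}2^{-jp}m_j^{-l}\lesssim\la^{CA^2-1.2p}\|F\|.$$
As $K^{p/2}\le\la^{0.6p}$, estimate (\ref{err}) follows.\QED

\section{Non-uniqueness for the inverse problem}

\subsection{Return to the time variable}

We call $y$ a \emph{regular wave} if $iy'+\Delta y=0$ in $\Om\times(0,\infty)$ and its derivatives up to order $A/10$ are continuous on $\overline\Om\times[0,\infty)$ and grow at most like $e^{\gamma t}$. Its transform is $\hat y(z)=i\int_0^\infty e^{izt}y\,dt$.

Conversely, suppose that $(\Delta+z)\phi=0$ and that, for each $l$, $\la^{A/2-l-C}\|\phi\|_{C^l(\overline\Om)}$ is bounded on $\partial\Pi$. Then
$$\check\phi(t)=\frac1{2\pi i}\int_{\partial\Pi}e^{-izt}\phi(z)\,dz$$
is defined for all real $t$ and is a regular wave. If moreover $\phi$ is holomorphic on $\Pi$ with the same bounds, then $\check\phi(0)=0$ and the transform of $\check\phi$ is $\phi$.

We now glue the maps $X_\om$. The incoming waves may have to be present already at time $0$, but only away from $\cC$.

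\begin{Prop}\label{glue}
Let $f$ be holomorphic on $\Pi$ with values in $L^2(\{0<x<d\})$, and assume that
$$[f]:=\sup_\Pi\big(\|f\|+\la^{A/2}\|\cF f\|\big)<\infty .$$
There is a regular wave $y^f$, depending $\RR$-linearly on $f$, with the following properties.
\begin{enumerate}
\item[(i)] $y^f(0)$ is real and vanishes on $\cC$. Moreover $\|y^f(0)\|_{L^\infty}\lesssim\gamma^{C_1}[f]$, with $C_1$ independent of $\gamma$.
\item[(ii)] The restriction to $\cC$ of its transform $\phi^f$ is holomorphic on $\Pi$, and
\begin{gather*}
\|\phi^f\|_{H^l(\cC)}\lesssim\la^{l+C}[f]\qquad(0\le l\le p),\\
\|\cN(f-V\phi^f)-\cN^\infty f\|_z\lesssim\la^{-0.595p}[f].
\end{gather*}
\end{enumerate}
\end{Prop}

\dem Take $G_1$ with $\widehat G_1\in C_c^\infty(-d,d)$ and $\widehat G_1(0)=1$. Then $|G_1(k)|\lesssim(1+|k|)^{-M}e^{d\kappa}$ for every $M$, and $\sum_{\om\in\mathbb Z}G_1(k-\om)=1$ by Poisson's formula. Let $\vartheta_\om$ be cutoffs on $\Pi$ with uniformly bounded gradients, supported in $\mathcal Q_\om$, and equal to $1$ where $|\re k-\om|\le\frac12\om^{1/10}$ and $\kappa\le\frac L2\log\om$. Set
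$$\tilde\phi(z)=\sum_\om\vartheta_\om(z)\,G_1(k-\om)\,X_\om(z)\cF f(z).$$

If $\kappa\ge\frac L3\log\la$, then $\|\cF f\|\lesssim\la^{C-100p}[f]$ by (\ref{ret}). Otherwise, the sum of $|G_1(k-\om)|$ over all $\om$ for which $\vartheta_\om$ is not $1$ near $z$ is $O(\la^{-\infty})$. Also $e^{d\kappa}\le\la$ in the boxes. Proposition~\ref{box} and (\ref{crude}) therefore give
\begin{equation}\label{dbar}
\|\partial_{\bar z}\tilde\phi\|_{H^{10p}(\cC)}\lesssim\la^{-80p}[f],\qquad\|\cN(\cF f-V\tilde\phi)\|_z\lesssim\la^{-0.595p}[f].
\end{equation}

On $\partial\Pi$ we have $\kappa\le1$ as soon as $\re k\ge\gamma$. So $e^{C_\Om\kappa}\le\gamma^{C_1}$ at the points of $\partial\Pi$ where $\tilde\phi\ne0$. The inverse transform $u(t)=\frac1{2\pi i}\int_{\partial\Pi}e^{-izt}\tilde\phi\,dz$ is thus a regular wave, and $\|u(0)\|_{L^\infty}\lesssim\gamma^{C_1}[f]$.

On $\cC$, Stokes' formula gives $u(0)=\frac1\pi\int_\Pi\partial_{\bar\zeta}\tilde\phi$, where the integral is taken with respect to area. Hence $\|u(0)\|_{H^{10p}(\cC)}\lesssim[f]$. A fixed extension operator provides a real $u_1\in H^{10p}(\RR^2)$ equal to $2\re u(0)$ on $\cC$. We define
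$$y^f(t)=u(t)+\overline{u(-t)}-e^{it\Delta}u_1 .$$
This is a regular wave and it satisfies (i).

By the Cauchy--Pompeiu formula, its transform on $\cC$ is
$$\phi^f(z)=\tilde\phi(z)+\Phi(z)+\overline{\Phi(\bar z)}-(-\Delta-z)^{-1}u_1,\qquad\Phi(z)=\frac1\pi\int_\Pi\frac{\partial_{\bar\zeta}\tilde\phi(\zeta)}{\zeta-z}.$$
We expand $(\zeta-z)^{-1}$ in powers of $\zeta/z$ and use $(\Delta+\zeta)\partial_{\bar\zeta}\tilde\phi=0$ together with (\ref{dbar}). This gives
$$\Phi(z)=-\sum_{l<2p}z^{-l-1}(-\Delta)^lu(0)+O(|z|^{-2p}[f])\quad\text{in }H^p(\cC).$$
The function $(-\Delta-z)^{-1}u_1$ has the same expansion, with $u_1$ in place of $u(0)$. The three sums cancel on $\cC$, so $\|\phi^f-\tilde\phi\|_{H^p(\cC)}\lesssim\la^{-4p}[f]$. Now (ii) follows from Proposition~\ref{box}, (\ref{ret}), (\ref{crude}) and (\ref{dbar}).\QED

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: two approximate solutions.}
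Let $\Delta_D$ be the Dirichlet Laplacian of $\{r>1\}$. Let $\psi\in C_c^\infty(\RR^2)$ be nonnegative, equal to $0$ for $x\le3d/2$, and equal to $1$ on $\overline\Om\cap\{x\ge2d\}$. We consider in turn the two regular waves
$$\text{(a)}\quad y_*=1+e^{it\Delta_D}b-(h_*O_0)^{\vee},\qquad\qquad\text{(b)}\quad y_*=e^{it\Delta}\psi .$$
Their initial states are $1+b$ and $\psi$. Let $\phi_*=\hat y_*$ and $f_*=V\phi_*$. For $H=-\Delta$ or $H=-\Delta+V$ we shall use the expansion
$$(H-z)^{-1}v=-\sum_{l<J}z^{-l-1}H^lv+z^{-J}(H-z)^{-1}H^Jv,\qquad v\in H^{2J}_0,$$
in which the sum is supported in the support of $v$.

In case (a), $\phi_*$ is the function of Proposition~\ref{ext}(iii). We expand first $R_0^\infty b$ and then $R_V^\infty$. This shows that $R_V^\infty f_*=O(\la^{C-A})$ in $H^1(\{x>2d\})$, so $[f_*]<\infty$.

In case (b), the expansion gives $\phi_*=O(\la^{-\infty})$ in every $H^l(\{x<d\})$. Hence $[f_*]=O(\gamma^{-\infty})$, and $\|\cN^\infty f_*\|_z=O(\la^{-\infty})$ by (\ref{ret}) and (\ref{crude}).

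\medskip\noindent\emph{Step 2: exact cancellation.}
Let $\mathcal Y$ be the real Banach space of sequences $g$ of holomorphic functions on $\Pi$ with
$$\|g\|_{\mathcal Y}=\sup_\Pi\la^{0.59p}\|g\|_z<\infty .$$
For $g\in\mathcal Y$ set $f_g=V\cP g$. By Proposition~\ref{ext}(ii), $\|f_g\|\lesssim\la^{-0.08p}\|g\|_{\mathcal Y}$, so $[f_g]\lesssim\|g\|_{\mathcal Y}$. By Propositions \ref{ext} and \ref{glue}, the operator
$$\mathcal Tg=\cN(f_g-V\phi^{f_g})$$
satisfies $\|\mathcal Tg-g\|_{\mathcal Y}\lesssim\gamma^{-1/2}\|g\|_{\mathcal Y}$. It is thus invertible for $\gamma$ large.

The same propositions and Step 1 show that $g_*=\cN(f_*-V\phi^{f_*})$ belongs to $\mathcal Y$. We set
$$g=-\mathcal T^{-1}g_*,\qquad f=f_*+f_g,\qquad\phi=\phi_*+\cP g-\phi^f .$$
Then
\begin{equation}\label{zero}
\cN(V\phi)=0\quad\text{on }\Pi .
\end{equation}
In case (b) we also have $[f]=O(\gamma^{-\infty})$, and so $|y^f(0)|\le\frac12$ for $\gamma$ large.

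\medskip\noindent\emph{Step 3: regularity of $\cP g$.}
We claim that $h_n=g_n/a_n$ satisfies
\begin{equation}\label{reg}
|h_n|\lesssim K^{-0.03p}.
\end{equation}
We know that $|h_n|\lesssim K^{N+1-p/2}\la^{-0.59p}$. This proves (\ref{reg}) for $K\le\la^{1.1}$. Together with (\ref{ell}), it also gives $\|x^{0.51p}\cP g\|_{L^2(\cC)}\lesssim1$. Hence $\|x^{-s}V\phi\|\lesssim\la^C$ with $s=0.49p$.

By (\ref{zero}), $w=R_V(V\phi)$ has zero Cauchy data on $\Gamma_0$. In the variable $\tau=\log r$ its modes satisfy
$$(\partial_\tau-n)(\partial_\tau+n)w_n=r^2\big(V(w-\phi)-zw\big)_n .$$
In particular $\tau^{-s-2}w_n$ and $\tau^{-s-1}\partial_\tau w_n$ are square integrable near $0$. For $u$ with bounded support and finite weighted norms,
$$\|\tau^{-s}(\partial_\tau\pm n)u\|^2\ge s\,\|\tau^{-s-1}u\|^2 ,$$
as one sees by writing $u=\tau^sv$ and expanding the square. We use this twice, with the exponents $s$ and $s+1$, for $\chi_Dw_n$, and we sum over $n$. This gives
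$$\|\tau^{-s-2}\chi_Dw\|\lesssim\la^C+\la^2\|\tau^{-s}\chi_Dw\|.$$
The part of the last term where $\la\tau$ is small is absorbed by the left side. Therefore $\|x^{-s}w\|_{L^2(\cC)}\lesssim\la^{s+C}$.

Now let $K\ge\la^{1.1}$. We test $(-\Delta-z)w=V(\phi-w)$ against $\chi_DO_ne_{-n}$ and use (\ref{ell}). We obtain
$$\langle O_n,V\phi\rangle=\langle O_n,Vw\rangle+O(K^{-\infty})=O\big(K^{C-p}(\la/K)^s\big).$$
On the left, $\cP g$ contributes $g_n+O(K^{-\infty})$. In case (a), $\phi_*$ contributes $O(K^{-\infty})$.

The remaining functions $u$, namely $\phi^f$ and, in case (b), $\phi_*$, have $H^p$ norm $O(\la^{p+C})$ on $\{0<x<d\}$. For them $\langle O_n,Vu\rangle=O(K^{C-p}(\la/K)^p)$. Indeed, the layers with $m_j\le K^2$ contribute $O(K^{-\infty})$ by (\ref{ell}), while $V_0$ and the other layers only involve modes of $u$ of order at least $|n|$.

Since $\la/K\le K^{-1/11}$, we conclude that $|h_n|\lesssim K^{N+C-p-s/11}$. This proves (\ref{reg}).

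The equation for $O_n$ gives $\|O_ne_n\|_{C^l(\overline\Om)}\lesssim K^{l+C}$. By (\ref{reg}), the series and the integral defining $(\cP g)^\vee$ converge with all derivatives up to order $A/10$. So $(\cP g)^\vee$ is a regular wave, it vanishes at $t=0$, and its transform is $\cP g$. Thus $y_*+(\cP g)^\vee-y^f$ is a regular wave with transform $\phi$.

\medskip\noindent\emph{Step 4: conclusion.}
We have obtained regular waves $y_a$ and $y_b$ whose transforms satisfy (\ref{zero}). Their initial states are $1+b-\eta_a$ and $\psi-\eta_b$, where $\eta_a$ and $\eta_b$ are real and vanish on $\cC$, and $|\eta_b|\le\frac12$. Let
$$y=y_a+2\|\eta_a\|_{L^\infty}\,y_b,\qquad y_0=y(0),\qquad h=y|_{\partial\Om\times(0,\infty)}.$$
Then $y=y[0]$, the state $y_0$ is real, and $y_0\ge\frac12$ on $\overline\Om$.

Let $q=-V$ and let $H$ be the Dirichlet realization of $-\Delta+V$ in $\Om$. Then $y[q]=y+w$, where
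$$w(t)=-i\int_0^te^{-i(t-t')H}Vy(t')\,dt' .$$
For $l\le A/30$, the function $Vy$ is of class $C^l$ in time with values in $H_0^{2l}(\Om)\subset D(H^l)\subset H^{2l}(\Om)$. Hence $w\in C^\ell(\overline\Om\times[0,\infty))$ if $A$ is large. Finally, $\hat w=-R_V(V\hat y)$ for $\im z>\gamma$. By (\ref{zero}), $\partial_\nu\hat w=0$ on $\Gamma_0$. The Laplace transform is injective, so $\partial_\nu w=0$ on $\Gamma_0\times(0,\infty)$.\QED

\subsection{A particular case: proof of Theorem \ref{gcc}}

Take a large integer $l$, then a small $\epsilon>0$, and let
$$\cO=\{r<1+\epsilon+2l^{-2}\sin^2(l\theta)\}.$$
We call $\partial\cO$ the wall.

We first follow, for $\epsilon=0$, the ray which leaves $(1,0)$ tangentially to $\Gamma_0$ with increasing $\theta$. Use the variables $s=l\theta$ and $Y=l^2(r-1)$, in which the wall is $Y=g(s)=2\sin^2s$. As $l\to\infty$, straight lines converge to the parabolas $Y_{ss}=1$, and the law of reflection converges to $Y_s\mapsto2g_s-Y_s$.

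The limiting ray $Y=s^2/2$ meets the wall transversally at the positive root $s_1\approx1.895$ of $2\sin s=s$. It leaves with slope $4\sin2s_1-s_1\approx-4.31$. From then on $Y_s^2-2Y\approx15$ is constant, so $Y_s<-3<-\max|g_s|$ as long as $Y\ge0$. The ray therefore reaches $Y=0$ transversally without meeting the wall again. We fix $l$ so large that the true ray does the same.

Now suppose that, for a sequence $\epsilon\to0$, some unit speed generalized ray has no transversal contact with $\Gamma_0$ during the time interval $[0,30]$. The normal to the wall makes an angle $O(1/l)$ with the radial direction. So the angular momentum $J$ of the ray changes by $O(1/l)$ at each reflection, and $|J|$ is close to $1$ on gliding arcs. If $|J|\le\frac12$ at some time, the ray is much steeper than the wall, and it hits $\Gamma_0$ transversally within time $1$. Hence $J$ has a constant sign and $|J|>\frac12$ on $[0,29]$. By symmetry we may assume $J>0$. Then $\theta'\ge\frac14$, and the ray crosses $\theta=0$ at some time in $[1,28]$.

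In Cartesian coordinates $(X_1,X_2)$, near $(1,0)$ the wall bounds a strictly convex region contained in $X_1\ge1+\epsilon$. The direction of the ray at the crossing must tend to $(0,1)$. Otherwise the ray, followed in the sense of decreasing $X_1$, would hit $\Gamma_0$ transversally. The ray can then touch this convex region at most once, at a point tending to $(1,0)$ and with a deflection tending to zero. It therefore converges to the tangent ray considered above. The two subsequent impacts of that ray are transversal, hence stable, and the second one is on $\Gamma_0$. This is a contradiction for small $\epsilon$.\QED

\section*{Appendix: Moments of the square of the Airy function}

Recall that $\cA(s)=\mathrm{Ai}(e^{-i\pi/3}s)$. In this appendix primes denote derivatives in $s$. We have $\cA''=-s\cA$. In the closed upper half-plane, $\cA$ has no zeros and $\cA'/\cA\sim i\sqrt s$ at infinity.

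\begin{Lem}\label{airy}
For every integer $N\ge0$, the function
$$I_N(s)=\frac1{N!}\int_0^{e^{i\pi/8}\infty}y^N\cA(s+y)^2\,dy$$
has no zeros in $\im s\ge0$.
\end{Lem}

\dem Put $I_{-1}=\cA^2$, so that $I_N'=-I_{N-1}$. By induction from $N=-1$, using the decay along the ray,
$$I_N'''=-4sI_N'+(4N+2)I_N .$$
For real $s$ let $Y_N=\im(\overline{I_N}I_N')$. Then $Y_{N-1}=\im(\overline{I_N'}I_N'')$, and the differential equation gives
$$Y_{N-1}'=-(4N+2)Y_N .$$
Moreover $Y_{-1}=2|\cA|^2\im(\overline\cA\cA')$, and the last factor is a positive constant. By \cite[9.2.11 and 9.11.4]{DLMF},
$$4|\cA(s)|^2=\mathrm{Ai}(-s)^2+\mathrm{Bi}(-s)^2=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{-st-t^3/12}\,dt .$$
The derivatives of this function have strictly alternating signs. Hence $Y_N>0$ for all $N$. In particular $I_N\ne0$ and $\im(I_N'/I_N)>0$ on $\RR$.

As $|s|\to\infty$ with $\im s\ge0$, the asymptotics of $\cA'/\cA$ give $I_N\sim\cA^2(-2i\sqrt s)^{-N-1}$, and so $I_N'/I_N\sim2i\sqrt s$. On the boundary of a large upper half-disc, the function $I_N'/I_N=-I_{N-1}/I_N$ thus avoids the closed negative imaginary half-axis. By the argument principle, $I_N$ and $I_{N-1}$ have the same number of zeros inside. Since $I_{-1}$ has none, the lemma follows.\QED

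\end{document}
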